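\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tw}{\operatorname{tw}}

\title{Polynomial Turing kernels for branchwidth and rank-width,\\
  and a lower bound for treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that \textsc{Branchwidth} and \textsc{Rank-Width}, parameterized by
  the width $k$, have polynomial Turing kernels. A zero-error randomized
  polynomial-time algorithm builds a decomposition of the input from
  decompositions of minors with $O(k^{12})$ elements, with no loss in width.
  As a consequence, \textsc{Treewidth} has a $(3/2+\varepsilon)$-approximate
  Turing kernel of polynomial size. This answers the Turing version of a
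  question of Lokshtanov, Panolan, Ramanujan and Saurabh (STOC 2017).
  We also show that exact \textsc{Treewidth} and \textsc{Pathwidth} are
  WK[1]-hard, so they have no polynomial Turing kernels unless all of WK[1]
  does. The algorithm adapts the approach behind multicut-mimicking networks
  (Wahlstr\"om, TALG 2022): it splits the instance along small cuts and runs a
  layered representative sets marking in each piece.
\end{abstract}

\section{Introduction}

Many graph algorithms begin by computing a tree-like decomposition of small
width. The three standard measures are treewidth, branchwidth and rank-width.
All three are NP-hard to compute, and for all three one can test for width at
most $k$ in time $2^{O(k^2)}n^{O(1)}$~\cite{KL,KO}.

Much less is known about what polynomial-time preprocessing can do for these
problems. The width of a disjoint union is the largest width of a component,
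and this rules out polynomial kernels unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{BDFH,Drucker}. However, the
hard instances in that argument are just collections of small instances, which
can be solved one at a time. The natural question is therefore whether there is
a \emph{polynomial Turing kernel}, i.e., a polynomial-time algorithm that may
ask an oracle to solve instances of size $k^{O(1)}$. For treewidth, even an
approximate version has been open. Lokshtanov et al.~\cite{LPRS} asked for a
constant-factor approximate kernel of polynomial size, and noted that a Turing
kernel would already be of interest.

We settle the Turing kernelization question for all three measures.
Branchwidth and rank-width have randomized polynomial Turing kernels.
Treewidth has a constant-factor approximate one, but under the usual conjecture
in the area it has no exact one.

\subsection{Turing kernels and width sparsifiers}

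Polynomial Turing kernels are known for rather few problems that lack ordinary
polynomial kernels. Examples are finding out-trees with many
leaves~\cite{BFFLSV}, and finding long paths in restricted graph
classes~\cite{Jansen,JPW}. For lower bounds, Hermelin et al.~\cite{HKSWW}
introduced the class WK[1] and conjectured that WK[1]-hard problems have no
polynomial Turing kernels. Hols, Kratsch and Pieterse~\cite{HKP} gave
approximate Turing kernels for several problems parameterized by treewidth.

For branchwidth and rank-width, the closest result is that of Korhonen and
Oum~\cite{KO}, who reduce an instance to pieces with $2^{O(k)}$ elements in
time $2^{O(k)}n^{O(1)}$. Their method works for every connectivity function.
For treewidth, Chekuri and Chuzhoy~\cite{CC} compute a minor with $O(k^4)$
vertices that retains the treewidth up to a polylogarithmic factor. Without an
oracle, treewidth can be approximated within $O(\sqrt{\log k})$~\cite{FHL}, and
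the small set expansion hypothesis excludes a constant factor~\cite{WAPL}.

Our starting point is Wahlstr\"om's construction of multicut-mimicking
networks~\cite{W}, which builds on the cut-covering lemma of Kratsch and
Wahlstr\"om~\cite{KW}. It treats a piece behind a sparse cut as a network of its
own, with its boundary as terminals, and it marks representative elements using
one matroid layer for each large part of a solution. A node of a branch
decomposition has only three parts. We show that three layers, applied in four
pieces, mark a set whose decompositions can be extended to the whole instance.

\emph{Further related work.} Eiben, Sharma and Wahlstr\"om~\cite{ESW} extended
multicut-mimicking networks to vertex cuts, and Koana and Kumabe~\cite{KK}
derandomized the cut-covering lemma.

\subsection{Our results}

An \emph{instance} is a graph under branchwidth, a graph under rank-width, or
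a matroid represented over a fixed finite field. Its \emph{elements} are edges,
vertices and matroid elements, respectively. For rank-width, \emph{minor} means
pivot-minor. Definitions are given in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:main}
  There is a randomized polynomial-time algorithm that takes an instance $I$
  with at least two elements and an integer $k$, and uses an oracle returning
  some branch decomposition of any instance it is given. Every query is a minor
  of $I$ with $O(k^{12})$ elements. Let $K$ be the maximum of the orders of
  single elements of $I$ and the widths of the answers. If $K\le k$, then the
  algorithm outputs a branch decomposition of $I$ of width at most $K$.
  With exponentially small probability it reports failure instead.
\end{theorem}

The answers need not be optimal, which gives the second item below.

\begin{corollary}\label{cor:kernels}
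  Parameterized by the width, the following hold with zero-error randomization.
  \begin{enumerate}
  \item \textsc{Branchwidth}, \textsc{Rank-Width}, and branchwidth of matroids
    represented over a fixed finite field have polynomial Turing kernels.
  \item For every fixed $\varepsilon>0$, \textsc{Treewidth} has a
    $(3/2+\varepsilon)$-approximate Turing kernel whose queries have
    $O(k^{12})$ edges.
  \end{enumerate}
\end{corollary}

Some loss for treewidth is unavoidable under the conjecture of~\cite{HKSWW}.

\begin{theorem}\label{thm:hard}
  \textsc{Treewidth} and \textsc{Pathwidth}, parameterized by the width, are
  \textup{WK[1]}-hard.
\end{theorem}

\section{Preliminaries}\label{sec:prel}

A \emph{Turing kernel} of size $f$ decides an input with parameter $k$ in
polynomial time, using an oracle for instances of the same problem of size at
most $f(k)$. For approximation we follow~\cite{LPRS,HKP}. A decomposition of
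width $t$ has cost $\min(t,k+1)$. An \emph{$\alpha$-approximate Turing kernel}
is given an oracle that returns $c$-approximate solutions to instances of size
at most $f(k)$, and must return an $\alpha c$-approximate solution.

A problem is \emph{WK[1]-hard} if every problem in WK[1] reduces to it in
polynomial time with a polynomially bounded parameter. We only use the fact
that deciding whether an $n$-vertex graph has an $r$-clique is WK[1]-hard with
parameter $r\log n$~\cite{HKSWW}.

We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and $M[X,Y]$
for the submatrix with rows $X$ and columns $Y$.

\subsection{Branch decompositions}

An instance with element set $V$ assigns an \emph{order} $\lambda(X)$ to every
$X\subseteq V$. For graph branchwidth, this is the number of vertices incident
with both $X$ and $V\setminus X$. For rank-width, it is $\rk A[X,V\setminus X]$,
where $A$ is the adjacency matrix over $\mathrm{GF}(2)$. For a matroid with rank
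function $r$, it is $r(X)+r(V\setminus X)-r(V)$. In each case $\lambda$ is
symmetric and submodular, and hence also
\begin{equation}\label{eq:posi}
  \lambda(X)+\lambda(Y)\ge\lambda(X\setminus Y)+\lambda(Y\setminus X).
\end{equation}
A \emph{branch decomposition} of $\lambda$ is a tree with leaf set $V$ whose
other nodes have degree three. Each edge splits $V$ into two \emph{sides}, and
the \emph{width} is the largest order of a side. The minimum width does not
increase under taking minors.

For disjoint $P,Q\subseteq V$, and for $X\subseteq U\subseteq V$, define
\[
  \kappa(P,Q)=\min\{\lambda(Z)\mid P\subseteq Z\subseteq V\setminus Q\},
  \qquad \lambda_U(X)=\kappa(X,U\setminus X).
\]
The \emph{projection} $\lambda_U$ is symmetric and submodular on $U$, and it
defines the same values $\kappa(P,Q)$ for $P,Q\subseteq U$. These values, and
sets attaining them, can be computed by submodular function minimization.
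Restricting a decomposition of $\lambda$ to the leaves in $U$ gives a
decomposition of $\lambda_U$ of no greater width.

\subsection{Matrix representations}\label{sec:matrix}

Call an instance \emph{linear} if it is a rank-width instance or a represented
matroid. Then $\lambda(X)=\rk A[X,V\setminus X]$ for a symmetric matrix $A$.
Indeed, a matroid represented by $(I\mid C)$ with basis $B$ has rank function
$r(Z)=|Z\cap B|+\rk C[B\setminus Z,Z\setminus B]$, so we may take
$A=\left(\begin{smallmatrix}0&C\\C^{\mathsf T}&0\end{smallmatrix}\right)$.

The following is a form of the rank formula for mixed matrices (see
Murota~\cite{Murota}). We include a proof.

\begin{lemma}\label{lem:generic}
  Given a linear instance, let $N=A+D$, where $D$ is diagonal with independent
  uniform entries $d_v$ from a finite extension field $\F$. With probability at
  least $1-|V|3^{|V|}/|\F|$, all disjoint $P,Q\subseteq V$ satisfy
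  \begin{equation}\label{eq:rank}
    \rk N[V\setminus Q,V\setminus P]=|V\setminus(P\cup Q)|+\kappa(P,Q).
  \end{equation}
  In that case $N$ is invertible and $\rk N^{-1}[P,Q]=\kappa(P,Q)$.
\end{lemma}
\begin{proof}
  By the Schwartz--Zippel lemma it suffices to prove~\eqref{eq:rank} for
  indeterminates $d_v$. We use induction on $|V\setminus(P\cup Q)|$, the case
  $P\cup Q=V$ being immediate. Let $M=N[V\setminus Q,V\setminus P]$ and
  $u\notin P\cup Q$. Deleting row $u$ or column $u$ from $M$ gives the matrix
  for $(P,Q+u)$ or $(P+u,Q)$, respectively. Let $m$ be the smaller of their
  ranks. As $\kappa(P,Q)=\min(\kappa(P,Q+u),\kappa(P+u,Q))$, we must show that
  $\rk M=m+1$, and the upper bound is clear. If deleting both the row and the
  column leaves rank at least $m$, then $M$ has a minor of order $m+1$ in which
  $d_u$ has a nonzero coefficient. Otherwise row $u$ is independent of the
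  other rows, even without column $u$. In both cases $\rk M\ge m+1$.

  Taking $P=Q=\emptyset$ shows that $N$ is invertible. The map $h\mapsto Nh$ is
  a bijection from the kernel of $M$ to the kernel of $N^{-1}[P,Q]$, with
  vectors extended by zeros. By~\eqref{eq:rank} both kernels have dimension
  $|Q|-\kappa(P,Q)$.
\end{proof}

We always take $\F$ large enough that failure is exponentially unlikely in the
size of the original input. Field elements then have polynomially many bits.

Graph branchwidth is handled through the following construction. For a graph
$G$ and $T\subseteq V(G)$, add a new vertex $z$ and two parallel edges $t^+,t^-$
from $z$ to every $t\in T$. Let $M(G,T)$ be the cycle matroid of the result.

\begin{proposition}\label{prop:paths}
  For all $P,Q\subseteq T$, the value $\kappa(P^+,Q^-)$ in $M(G,T)$ is the
  maximum number of vertex-disjoint $P$--$Q$ paths in $G$.
\end{proposition}
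\begin{proof}
  Represent edges by incidence vectors in $\mathrm{GF}(2)^{V(G)}$, omitting $z$.
  Then $\lambda(X)$ is the dimension of the intersection of the spans of $X$
  and its complement. Let $X$ contain $P^+$ and avoid $Q^-$. A $P$--$Q$ path
  extends to a cycle through $z$ with edges both in and outside $X$. The sum of
  its edges in $X$ is nonzero, lies in both spans, and is supported on the
  path. Thus disjoint paths give independent vectors.

  Conversely, Menger's theorem gives a separation $(V_1,V_2)$ of $G$ with
  $P\subseteq V_1$ and $Q\subseteq V_2$, where $|V_1\cap V_2|$ is the number of
  paths. Let $X$ consist of the elements supported in $V_1$, except for $Q^-$.
  All other elements are supported in $V_2$, so $\lambda(X)\le|V_1\cap V_2|$.
\end{proof}

\begin{proposition}\label{prop:linking}
  For any instance we can compute, in randomized polynomial time, a matrix
  $\Gamma$ and for each element $u$ a set $R(u)$ of rows and a set $C(u)$ of
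  columns, such that $\kappa(P,Q)=\rk\Gamma[R(P),C(Q)]$ for all disjoint $P,Q$.
  Here $R(P)=\bigcup_{u\in P}R(u)$, and likewise for $C$.
\end{proposition}
\begin{proof}
  For a linear instance take $\Gamma=N^{-1}$ and $R(u)=C(u)=\{u\}$. For graph
  branchwidth, $\kappa(P,Q)$ is the maximum number of disjoint $V(P)$--$V(Q)$
  paths, by Menger's theorem. Take the matrix $\Gamma$ of $M(G,V(G))$, with
  $R(xy)=\{x^+,y^+\}$ and $C(xy)=\{x^-,y^-\}$.
\end{proof}

\section{The Turing kernel}

We now prove Theorem~\ref{thm:main}. As in~\cite{KO}, we add one element at a
time to a set $U$ and maintain a decomposition of $\lambda_U$. In each round,
the old decomposition splits $U$ into at most four pieces of small order, each
already decomposed. We mark $O(k^3)$ elements in these pieces, and ask the
oracle about a small minor that preserves the cuts between marked elements.
The main point is that its answer can be extended to $U$ at no cost.

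\subsection{Decomposing along small cuts}

Fix $U\subseteq V$ and an integer $K\ge\max_v\lambda(\{v\})$. A set
$Y\subseteq U$ is \emph{branched in $U$} if it is empty, or is the leaf set of a
rooted binary tree in which the leaves below any node form a set $S$ with
$\lambda_U(S)\le K$. A set is \emph{resolved} if it is contained in a branched
set. Algorithmically, such sets always come with their trees. If $U$ itself is
resolved, then suppressing the root gives a decomposition of $\lambda_U$ of
width at most $K$.

The first lemma is the uncrossing step from the duality theory of
branchwidth~\cite{RS,OS}.

\begin{lemma}\label{lem:uncross}
  Let $Y_1,Y_2$ be resolved, and let $Z\subseteq Y_1\cup Y_2$ satisfy
  $\lambda_U(Z)\le K$. Then $Z$ is resolved, and a tree showing this can be
  found in polynomial time.
\end{lemma}
\begin{proof}
  We may assume that $Y_1$ and $Y_2$ are branched. Let $Y$ minimize $\lambda_U$
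  subject to $Y_1\setminus Y_2\subseteq Y\subseteq Y_1$. For $S\subseteq Y_1$ we
  have $\lambda_U(S\cup Y)\ge\lambda_U(Y)$, so
  $\lambda_U(S\cap Y)\le\lambda_U(S)$ by submodularity. For $S\subseteq Y_2$ we
  have $\lambda_U(Y\setminus S)\ge\lambda_U(Y)$, so
  $\lambda_U(S\setminus Y)\le\lambda_U(S)$ by~\eqref{eq:posi}. Restricting the
  two trees shows that $Y$ and $Y_2\setminus Y$ are branched. These sets
  partition $Y_1\cup Y_2$.

  Now let $Z'$ minimize $\lambda_U$ subject to
  $Z\subseteq Z'\subseteq Y_1\cup Y_2$. Then $\lambda_U(Z')\le K$, and as before
  $\lambda_U(S\cap Z')\le\lambda_U(S)$ for all $S\subseteq Y_1\cup Y_2$. Restrict
  both trees to $Z'$ and, if both are nonempty, join them below a new root.
\end{proof}

\begin{lemma}\label{lem:pieces}
  Given a decomposition of $\lambda_U$ of width at most $K$ and $v\notin U$, we
  can in polynomial time partition $U+v$ into at most four sets that are
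  branched in $U+v$.
\end{lemma}
\begin{proof}
  Say that $P\subseteq U$ \emph{absorbs} $v$ if some set $Z$ attaining
  $\kappa(P,U\setminus P)$ contains $v$. At least one side of every edge absorbs
  $v$. Moreover, absorption passes to supersets $P'\subseteq U$. Indeed, if $Z'$
  attains $\kappa(P',U\setminus P')$, then $\lambda(Z\cap Z')\ge\lambda(Z)$, and
  hence $\lambda(Z\cup Z')\le\lambda(Z')$.

  Direct each edge towards a side that absorbs $v$, and let $t$ be a sink. By
  the above, for every edge of the tree, the side on which $t$ lies absorbs $v$.
  The opposite side $S$ therefore has $\lambda_{U+v}(S)=\lambda_U(S)\le K$.
  So the leaf sets of the subtrees at $t$ are branched in $U+v$. We add the set
  $\{v\}$, and also $\{t\}$ if $t$ is a leaf.
\end{proof}

\subsection{The marking step}

For $X,Y\subseteq U$, call $Y$ \emph{closed in $X$} if $\lambda_U(Y)\le K$ and
every $Y'$ with $Y\subsetneq Y'\subseteq Y\cup X$ has $\lambda_U(Y')>K$. We mark
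elements of $X$ by the product form of the representative sets
lemma~\cite{Lovasz,KW,W}, with three layers.

\begin{lemma}\label{lem:mark}
  Given $\Gamma$ and $X\subseteq U$, we can compute in polynomial time a set
  $B(X)\subseteq X$ of size at most $\lambda_U(X)^3$ with the following
  property, for every value of $K$. If three sets are closed in $X$ and cover
  $B(X)$, then they cover $X$.
\end{lemma}
\begin{proof}
  For $i\in R(X)$ let $a_i=\Gamma[i,C(U\setminus X)]$. These vectors span a space
  of dimension $\lambda_U(X)$. Associate with each $u\in X$ the tensors
  $a_i\otimes a_j\otimes a_l$ for $i,j,l\in R(u)$. Choose a basis among all these
  tensors, and for each basis tensor put one associated element into $B(X)$.

  Suppose that $Y_1,Y_2,Y_3$ are closed in $X$ and cover $B(X)$, but all miss
  some $x\in X$. Let $Q_t=U\setminus(X\cup Y_t)$. Closedness gives
  $\kappa(Y_t+x,Q_t)>K\ge\kappa(Y_t,Q_t)$. By Prop.~\ref{prop:linking}, some row
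  $i_t\in R(x)$ is not spanned by the rows $R(Y_t)$ on the columns $C(Q_t)$.
  Since $Q_t\subseteq U\setminus X$, there is a linear functional $\varphi_t$
  that is nonzero on $a_{i_t}$ and vanishes on $a_j$ for all
  $j\in R(Y_t\cap X)$. Then $\varphi_1\otimes\varphi_2\otimes\varphi_3$ vanishes
  on the basis but not on $a_{i_1}\otimes a_{i_2}\otimes a_{i_3}$, a
  contradiction.
\end{proof}

We can now show that only the marked elements need to be decomposed.

\begin{lemma}\label{lem:lift}
  Let $U=X_1\cup\dots\cup X_m$, where each $X_j$ is branched in $U$. Let
  $W\subseteq U$ contain every $B(X_j)$, with $|W|\ge2$. From a decomposition of
  $\lambda_W$ of width at most $K$, we can compute a decomposition of
  $\lambda_U$ of width at most $K$ in polynomial time.
\end{lemma}
\begin{proof}
  Root the given decomposition by subdividing an edge. For each node $t$ choose
  $Z_t\subseteq U$ such that $\lambda_U(Z_t)\le K$ and $Z_t\cap W$ is the set of
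  leaves below $t$. At a leaf we take the singleton, and at the root we take
  $U$. We show from the leaves upwards that every $Z_t$ is resolved. This is
  clear for leaves.

  Let $t$ have children $t_1,t_2$. The three sets $Z_{t_1}$, $Z_{t_2}$ and
  $U\setminus Z_t$ cover $W$. Starting from each of them, greedily build a chain
  \[
    Y^0\subsetneq Y^1\subsetneq\dots\subsetneq Y^p
  \]
  in which $\lambda_U(Y^i)\le K$ for all $i$, each difference
  $Y^{i+1}\setminus Y^i$ lies in a single $X_j$, and $Y^p$ is closed in every
  $X_j$. To extend a chain ending in $Y$, it suffices to compute
  $\kappa(Y+x,U\setminus(X_j\cup Y))$ for all $j$ and all $x\in X_j\setminus Y$.
  Let $Y_1,Y_2,Y_3$ be the last sets of the three chains. By
  Lemma~\ref{lem:mark} they cover every $X_j$, and hence $U$.

  We now apply Lemma~\ref{lem:uncross} repeatedly. In the first two chains,
  $Y^0$ is resolved and $Y^{i+1}\subseteq Y^i\cup X_j$ for some $j$. Hence $Y_1$
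  and $Y_2$ are resolved. Therefore so is $U\setminus Y_3\subseteq Y_1\cup Y_2$.
  Finally we follow the third chain backwards, using
  \[
    U\setminus Y^i\subseteq(U\setminus Y^{i+1})\cup X_j
  \]
  and the symmetry of $\lambda_U$. This resolves $U\setminus Y^0=Z_t$. Each node
  needs $O(|U|)$ applications, and all trees involved have at most $|U|$ leaves.
\end{proof}

\subsection{Constructing the query}

It remains to present $\lambda_W$ to the oracle as a small instance whose width
is at most that of the input. The vertex-cut sparsifiers of~\cite{KW} need not
be minors, and the minors in~\cite{CC,CW} preserve the connectivity of only two
pairs of sets. We prove the version that we need.

Consider a linear instance with matrix $A$. For $v\in V$ and a partition
$(X,Y)$ of $V-v$, define
\[
  \lambda^{v,0}(X)=\rk A[X,Y],\qquad \lambda^{v,1}(X)=\rk A[X+v,Y+v]-1.
\]
The first is the order function of a minor on $V-v$, and so is the second if
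row $v$ of $A$ is nonzero. For rank-width, the minors are obtained by deleting
$v$, and by pivoting an edge at $v$ and then deleting $v$~\cite{Oum05}. For a
matroid and $v\notin B$, the rank formula in Section~\ref{sec:matrix} gives the
values $r(X)+r(Y)-r(V)$ and $r(X+v)+r(Y+v)-r(V)-1$, so the minors are deletion
and contraction. The case $v\in B$ is dual.

Fix $T\subseteq V$. Call $(v,i)$ \emph{safe} if $v\notin T$ and
$\lambda^{v,i}(X)\ge\lambda_T(X\cap T)$ for all $X\subseteq V-v$. If row $v$ is
zero, then $\lambda^{v,1}(\emptyset)=-1$. Thus every safe pair describes a
minor.

\begin{lemma}\label{lem:safe}
  If $|V\setminus T|>\binom{|T|+3}{4}$, then a safe pair can be found in
  randomized polynomial time.
\end{lemma}
\begin{proof}
  Let $S=V\setminus T$ and let $N$ satisfy~\eqref{eq:rank}. Let $L$ be the space
  of vectors $h\in\F^V$ such that $Nh$ vanishes on $S$. It has dimension $|T|$.
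  For $v\in S$, put $p_0(h)=h(v)$ and $p_1(h)=(Ah)(v)$, so that
  $(Nh)(v)=p_1(h)+d_vp_0(h)$. Let $L_i$ be the space of vectors $h$ such that
  $Nh$ vanishes on $S-v$ and $p_i(h)=0$. Call $(v,i)$ \emph{blocked} if there are
  vectors $h_j,h_j'\in L_i$ with
  \[
    \sum_j h_j(u)h_j'(u)=0\quad\text{for all }u\in S-v,
    \qquad \sum_j p_{1-i}(h_j)\,p_{1-i}(h_j')=1.
  \]
  This is a linear system in $\sum_jh_j\otimes h'_j$, so it can be tested in
  polynomial time. We return a pair that is not blocked.

  \emph{An unsafe pair is blocked.} Let $(X,Y)$ be a partition of $V-v$ with
  $\lambda^{v,i}(X)<m:=\kappa(P,Q)$, where $P=X\cap T$ and $Q=Y\cap T$. Deleting
  columns in~\eqref{eq:rank} gives
  \[
    \rk N[V\setminus Q,Y]\ge m+|Y\cap S|,\qquad
    \rk N[V\setminus Q,Y+v]\ge m+|Y\cap S|+1.
  \]
  Here $V\setminus Q=(X+v)\cup(Y\cap S)$. If $i=0$, consider vectors $h$
  supported on $Y$ with $A[X,Y]h=0$ and $N[Y\cap S,Y]h=0$. If $i=1$, consider
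  vectors supported on $Y+v$ with $A[X+v,Y+v]h=0$ and $N[Y\cap S,Y+v]h=0$. The
  system has rank at most $m-1+i+|Y\cap S|$, which is less than the
  corresponding rank above. So it has a solution for which $Nh$ does not vanish
  on $V\setminus Q$, and this forces $(Nh)(v)\ne0$. Thus $h\in L_i$,
  $p_{1-i}(h)\ne0$, and $h$ vanishes on $X$. Since $A$ is symmetric, there is
  also such a vector $h'$ vanishing on $Y$. After scaling, $h$ and $h'$ show
  that $(v,i)$ is blocked.

  \emph{Some pair is not blocked.} Suppose that $(v,0)$ and $(v,1)$ are both
  blocked. Choose $f_i\in L_i$ with $p_{1-i}(f_i)=1$, and a basis
  $e=(e_1,e_2,\dots)$ of $L_0\cap L_1$. Then $(e,f_i)$ is a basis of $L_i$.
  Expanding the blocking sum in this basis gives a quadratic form $g_i(y,z)$,
  monic in $z$, such that $g_i(e(u),f_i(u))=0$ for all $u\in S-v$. Write
  $\alpha_1,\alpha_2$ for the roots of $g_0$ as a polynomial in $z$, and
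  $\beta_1,\beta_2$ for those of $g_1$. Put
  \[
    \psi(y,z)=\prod_{a,b\in\{1,2\}}(z-\beta_b+d_v\alpha_a),
    \qquad f=f_1-d_vf_0 .
  \]
  The product is symmetric in each pair of roots, so $\psi$ is a quartic form
  over $\F$, monic in $z$. For $u\in S-v$ one factor vanishes at $(e(u),f(u))$,
  so $\psi(e(u),f(u))=0$. At $v$ we get $\psi(0,1)=1$. Furthermore, $f$ and all
  the $e_j$ lie in $L$. Hence the indicator function of $v$ on $S$ is a linear
  combination of pointwise products of four vectors of $L$. Such products span
  a space of dimension at most $\binom{|T|+3}{4}$, which therefore bounds the
  number of these elements $v$.
\end{proof}

\begin{lemma}\label{lem:query}
  Given any instance and a set $W$ of elements, we can compute in randomized
  polynomial time a minor that contains $W$, has $O(|W|^4)$ elements, and whose
  order function $\lambda'$ satisfies $\lambda'_W\ge\lambda_W$.
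\end{lemma}
\begin{proof}
  For a linear instance, apply Lemma~\ref{lem:safe} with $T=W$ repeatedly.

  For graph branchwidth, do the same in $M(G-W,V(W))$, where $G-W$ is $G$
  without the edges $W$, and $T$ is the set of at most $4|W|$ added edges. Each
  step deletes or contracts an edge of $G-W$. No step merges two vertices
  $x,y\in V(W)$, as this would make $\kappa(\{x,y\}^+,\{x,y\}^-)$ drop below
  two. By Prop.~\ref{prop:paths}, the number of disjoint paths between two
  subsets of $V(W)$ never decreases. At the end, put back the edges of $W$,
  simplify the graph while keeping them, and discard isolated vertices. For a
  partition $(P,Q)$ of $W$, a minimal $V(P)$--$V(Q)$ path uses no edge of $W$.
  Hence $\kappa(P,Q)$ has not decreased.
\end{proof}

\subsection{Completing the result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Compute $\Gamma$, let $K=\max_v\lambda(\{v\})$, and let $U$ consist of two
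  elements. We maintain a decomposition of $\lambda_U$ of width at most $K$, and
  stop if $K$ ever exceeds $k$. While $U\ne V$, do the following.
  \begin{enumerate}
  \item Add an element to $U$, and partition $U$ into at most four branched
    sets $X_j$ by Lemma~\ref{lem:pieces}.
  \item Let $W=\bigcup_jB(X_j)$, padded to two elements if necessary. Then
    $|W|\le4k^3+2$.
  \item Query the minor given by Lemma~\ref{lem:query}, which has $O(k^{12})$
    elements. If the answer has width greater than $K$, raise $K$ to this width.
    The sets $X_j$ remain branched.
  \item Restrict the answer to $W$. This is a decomposition of $\lambda_W$ of
    width at most $K$. Extend it to $U$ by Lemma~\ref{lem:lift}.
  \end{enumerate}
  Randomness is used only in polynomially many applications of
  Lemma~\ref{lem:generic}. We report failure if a step cannot be carried out or
  a computed decomposition has width greater than $K$. Regardless of the random
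  choices, every query is a minor of the input.
\end{proof}

\subsection{Kernelization consequences}

\begin{proof}[Proof of Corollary~\ref{cor:kernels}]
  The problems in the first item are NP-complete~\cite{ST,Oum08,HM}. Hence a
  decision oracle for instances of size $k^{O(1)}$ suffices to compute optimal
  decompositions of the queries in Theorem~\ref{thm:main}. If $K>k$, then a
  single element or a minor shows that the input has width greater than $k$.
  Otherwise we obtain a decomposition of width at most $k$.

  For the second item we use two polynomial-time conversions of Robertson and
  Seymour~\cite{RS}. A tree decomposition of width $t$ gives a branch
  decomposition of width at most $t+1$. A branch decomposition of width at most
  $K$, where $K\ge2$, gives a tree decomposition of width at most $3K/2-1$.
  If $\tw(G)\le1/\varepsilon$, we find an optimal decomposition by Bodlaender's
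  algorithm~\cite{Bod}. Otherwise run Theorem~\ref{thm:main} with parameter
  $k+1$, answering its queries with the $c$-approximate treewidth oracle with
  parameter $k$. As queries are minors, every answer costs at most
  $c\cdot\min(\tw(G),k+1)$. If some answer has width greater than $k$, then any
  decomposition of $G$ is therefore $c$-approximate. Otherwise we finish with
  $K\le c\tw(G)+1$, and obtain a tree decomposition of width at most
  $(3c\tw(G)+1)/2\le(3/2+\varepsilon)c\tw(G)$.
\end{proof}

\section{Hardness of treewidth}

We now prove Theorem~\ref{thm:hard}. We build a graph from parallel
\emph{strands}, which any decomposition of small width must sweep from one end
to the other. A main strand serves as a clock. The other strands contain thick
sections, called \emph{switches}, that must be passed either before or after a
given period of the clock. Some switches encode a truth assignment. The others
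select a row of a table through a binary tree, and compare that row with the
assignment.

\subsection{Strands}

Fix an integer $s$ and let $w=s+1$. A strand is specified by heights
$h_0,\dots,h_m\in\{0,\dots,s\}$ with $h_0=h_m=0$. Its \emph{positions} are
$0,\dots,3wm$, and position $3wi$ is a \emph{station} of height $h_i$. Extend
the heights to an integer function $h$ on all positions that is monotone between
consecutive stations and satisfies $|h(p+1)-h(p)|\le1$. The vertices of the
strand are $1,\dots,3wm+w$, and the \emph{front} at position $p$ is
\[
  F(p)=\{p+1,\dots,p+w+h(p)\}.
\]
Its right end is nondecreasing in $p$. We join each vertex $p\le3wm$ to all of
$F(p)$, and make the last front a clique. Thus any two vertices that differ by
at most $w$ are adjacent. The \emph{anchor} of a station $p>0$ is the set
$\{p-w+1,\dots,p\}$.

Let $G$ contain $c$ disjoint strands, such that their first fronts together
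form a clique $Q_-$ and their last fronts form a clique $Q_+$. A \emph{state}
assigns a position to every strand. In a state, the anchor of station $p$ is
\emph{behind} if the position of its strand is at least $p$, and \emph{ahead} if
that position is at most $p-3w$.

\begin{lemma}\label{lem:walk}
  Suppose that $G$ has a tree decomposition with bags of size at most $cw+s$.
  Then there is a walk from the first state to the last, changing one position
  by one in each step, with the following property. For each step there is a set
  $X$ of at most $cw+s$ vertices that contains all fronts of both states and, in
  either state, meets every path from an anchor behind to an anchor ahead.
\end{lemma}
\begin{proof}
  Take the bags on a tree path from a bag containing $Q_-$ to one containing
  $Q_+$, and insert the intersection between any two consecutive bags. Every set
  $X$ in this sequence meets all $Q_-$--$Q_+$ paths.

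  The set $X$ contains a front of every strand. Indeed, either
  $F(0)\subseteq X$, or $F(p)\subseteq X$ for the largest vertex $p$ reachable
  from $F(0)$ within the strand while avoiding $X$. It follows that $X$ has at
  most $w+s<2w$ vertices in each strand. Hence any two fronts of one strand that
  lie in $X$ intersect, and then all fronts between them lie in $X$ too. So the
  states whose fronts lie in $X$ form a nonempty product of intervals.
  Consecutive sets in the sequence are nested and therefore share a state. This
  gives the walk.

  If $F(p)\subseteq X$, then $X$ has fewer than $w$ other vertices in that
  strand. So the vertices before $F(p)$ remain connected after deleting $X$, as
  do those after it. Every vertex of $G-X$ in an anchor behind is thus connected
  to $Q_-$, and every such vertex in an anchor ahead is connected to $Q_+$.
\end{proof}

\subsection{The construction}

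Consider an $n$-vertex graph with at least one edge, and let $2\le r\le n$. Put
$b=\lceil\log_2n\rceil$. Encode each vertex by $b$ bits followed by their
complements, and introduce $r$ blocks of $2b$ Boolean variables. For each pair
of blocks, form a \emph{table} whose rows encode the ordered pairs of adjacent
vertices. Each table involves $a=4b$ variables, and each row has $a/2$ ones.
Repeat rows so that each table has exactly $2^\ell$ rows, where $\ell=2b$. List
the tables and then list them again in reverse order. We obtain tables
$1,\dots,q$, with table $j$ equal to table $q+1-j$. The graph has an $r$-clique
if and only if some assignment agrees with a row of every table.

For each table take a complete binary tree of depth $\ell$ whose leaves are its
rows. The children of a node $\sigma$ are $\sigma0$ and $\sigma1$. Set
\[
  \rho=qa+3a\ell,\qquad \Delta=\rho(\ell+1)+2,\qquad s=(\ell+2)\Delta,\qquad
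  \gamma=(\rho+a)\ell+(q-1)a/2 .
\]
Note that $\rho\ell\le\gamma\le\Delta-2$. The graph $G$ has $c=1+2rb+\ell$
strands, with end cliques $Q_-$ and $Q_+$ as above. We use the same name for a
station and its anchor.

\paragraph{The main strand.}
We define a sequence $J_\sigma$ of stations for each tree node $\sigma$. For a
leaf, it is $u_\sigma,z_\sigma,z'_\sigma,v_\sigma$. The \emph{peak} $z_\sigma$
has height $s-1-\gamma$, and the other three stations have height
$(\ell+1)\Delta$. For an internal node of depth $d$, it is
$J_{\sigma0},m_\sigma,J_{\sigma1}$, where $m_\sigma$ has height $(d+2)\Delta$.
Write $J_j$ for the sequence of the root of tree $j$. Between its two end
stations of height zero, the main strand has the stations
\[
  o_0,J_1,o_1,J_2,\dots,J_q,o_q,
\]
where every $o_j$ has height $\Delta$. For an internal node $\sigma$ of depth
$d$, all stations of $J_\sigma$ have height at least $(d+2)\Delta$, while the two
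stations adjacent to $J_\sigma$ have height at most $(d+1)\Delta$.

\paragraph{Switches.}
A switch consists of two consecutive stations of equal height, preceded and
followed by a station of height zero. Its anchor is that of the second of the
two. Each variable $i$ has a strand with a single switch $t_i$, of height
$s+1-\Delta$. Each depth $d<\ell$ has a strand with one switch $x_\sigma$, of
height $s+1-(d+2)\Delta$, for every node $\sigma$ of depth $d$. These appear in
the order of the sequences $J_\sigma$.

\paragraph{Wires.}
A \emph{wire} is an additional vertex of $G$ with two \emph{ends}. An end is
either an anchor or a formal symbol called a \emph{junction}. A wire is adjacent
to all vertices of its anchors, and to all wires with which it shares a junction.

For each node $\sigma$ and each variable $i$ of its table, define an end
$y_{\sigma,i}$. If $\sigma$ is internal, this is a new junction. If $\sigma$ is a
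leaf, it is $u_\sigma$ if the row sets $i$ to one, and $v_\sigma$ otherwise. Each
internal node $\sigma$ owns the following $\rho+3a$ wires:
\begin{enumerate}
\item $\rho$ wires between $x_\sigma$ and $m_\sigma$, called \emph{rungs};
\item for each variable $i$ of its table, three wires from $y_{\sigma,i}$, to
  $y_{\sigma0,i}$, $y_{\sigma1,i}$ and $x_\sigma$.
\end{enumerate}
Finally, for each root $\sigma$ and each variable $i$ of its table, there is a
\emph{root wire} between $t_i$ and $y_{\sigma,i}$.

Let $k=cw+s-1$. Then $k$ is polynomial in $r\log n$, and $G$ can be constructed
in polynomial time since $2^\ell\le4n^2$. Theorem~\ref{thm:hard} follows from the
next two lemmas, as treewidth is at most pathwidth.

\subsection{Correctness}

\begin{lemma}
  If an assignment $\phi$ agrees with a row of every table, then $G$ has
  pathwidth at most $k$.
\end{lemma}
\begin{proof}
  Select such a row in each table. Call an internal node of depth $d$
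  \emph{early} if the path to the selected leaf of its tree goes from depth $d$
  to a $0$-child, and \emph{late} otherwise. We describe a sequence of
  \emph{moves}. A move either \emph{visits} a junction, or advances one strand to
  its next station and thereby visits the anchor of that station. To \emph{pass}
  a switch is to advance its strand to the next station of height zero.

  The procedure $\mathrm{Run}(\sigma)$ takes the main strand from the station
  before $J_\sigma$ to the station after it. For a leaf it simply advances. For
  an internal node it does the following.
  \begin{enumerate}
  \item Visit the junctions $y_{\sigma,i}$ with $\phi(i)=1$. If $\sigma$ is
    early, pass $x_\sigma$.
  \item Call $\mathrm{Run}(\sigma0)$ and then $\mathrm{Run}(\sigma1)$.
  \item Visit the junctions $y_{\sigma,i}$ with $\phi(i)=0$. If $\sigma$ is
    late, pass $x_\sigma$.
  \end{enumerate}
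  Overall, we first pass the switches $t_i$ with $\phi(i)=1$, then traverse the
  main strand, calling Run on each root, and finally pass the other $t_i$.

  A wire is \emph{live} from the move that visits its first end through the move
  that visits its second. We create a bag for each visit to a junction, holding
  the current fronts, and for each unit step of a strand, holding the fronts
  before and after the step. We add all live wires to each bag. This is a path
  decomposition of $G$. Since $F(p-1)\subseteq F(p)+p$, it suffices to show that
  the sum of the current heights and the number of live wires never exceeds
  $s-1$.

  The wires owned by $\sigma$ are live only during $\mathrm{Run}(\sigma)$. So at
  most $qa+3a\ell=\rho$ live wires are not rungs, and at most
  $\rho(\ell+1)=\Delta-2$ wires are live in total. Except in the two moves into
  and out of a peak, the heights sum to at most $s+1-\Delta$, as required. For
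  those two moves we must show that at most $\gamma$ wires are live.

  At the peak of a leaf, the rungs of an ancestor $\sigma$ are live exactly when
  $\sigma$ is early and the leaf is below $\sigma0$, or $\sigma$ is late and the
  leaf is below $\sigma1$. At an unselected leaf this fails for some ancestor, so
  at most $\rho(\ell-1)+\rho\le\gamma$ wires are live.

  At a selected leaf, $\rho\ell$ rungs are live. Fix a variable $i$ of the table.
  The anchor $t_i$ and the ends $y_{\sigma,i}$ on the path from the root to the
  leaf have all been visited if $\phi(i)=1$, and none of them has if $\phi(i)=0$.
  So the wires between them are not live. For each internal node $\sigma$ on the
  path, with child $\tau$ off the path, exactly one of $x_\sigma$ and
  $y_{\tau,i}$ has been visited. This gives $a\ell$ live wires in total. Each
  other table has $a/2$ live root wires, since $\phi$ sets half of its variables
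  to one. The sum is $\gamma$.
\end{proof}

\begin{lemma}
  If $G$ has treewidth at most $k$, then some assignment agrees with a row of
  every table.
\end{lemma}
\begin{proof}
  Take the walk from Lemma~\ref{lem:walk}. In each of its states the heights sum
  to at most $s$. A subwalk \emph{crosses} an interval of the main strand if the
  main position starts at the left end, finishes at the right end, and stays in
  the interval. Such a subwalk contains a crossing of every subinterval.

  Fix a crossing of $[o_0,o_q]$. The main height is at least $\Delta$ throughout,
  so no variable strand can be at or between the two stations of its switch.
  Thus $t_i$ is either always behind or always ahead. Set $\phi(i)=1$ in the
  first case and $\phi(i)=0$ in the second.

  Fix a table $j$. We descend its tree, choosing nested crossings of the
  intervals $J_\sigma$ within the fixed one. During the crossing of $J_\sigma$,
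  the same height argument shows that $x_\sigma$ is always behind or always
  ahead. We continue to $\sigma0$ in the first case and to $\sigma1$ in the
  second. At the leaf reached, consider a step from $z-1$ to its peak $z$, the
  resulting state, and the corresponding set $X$. This set contains the vertex
  $z$ as well as all fronts of the state, and hence at least $cw+s-\gamma$ strand
  vertices. So $X$ contains at most $\gamma$ wires.

  Consider a sequence of wires, linked at junctions, that joins an anchor behind
  to an anchor ahead. Neither anchor is contained in $X$, since each has $w>s$
  vertices outside the fronts. By Lemma~\ref{lem:walk}, one of the wires is in
  $X$. The following sequences are of this kind and share no wires.
  \begin{enumerate}
  \item The $\rho\ell$ rungs of the ancestors of the leaf.
  \item For each ancestor $\sigma$, with child $\tau$ off the path, and each
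    variable $i$ of the table, a sequence from $x_\sigma$ through $y_{\sigma,i}$
    and $y_{\tau,i}$ down to a leaf of the subtree of $\tau$. There are $a\ell$
    of these.
  \item For each variable $i$ on which $\phi$ differs from the row reached, the
    sequence from $t_i$ along the path to that leaf. Let $\mu_j$ be their number.
  \item A sequence from $t_i$ to a leaf of tree $j'$, for each variable $i$ of
    table $j'$ such that either $j'<j$ and $\phi(i)=0$, or $j'>j$ and
    $\phi(i)=1$. Let $\nu_j$ be their number.
  \end{enumerate}
  Comparing with $\gamma$ gives $\mu_j+\nu_j\le(q-1)a/2$ for every $j$. As the
  list of tables is a palindrome, $\nu_j+\nu_{q+1-j}=(q-1)a$. Adding the
  inequalities for $j$ and $q+1-j$ yields $\mu_j=0$. Hence $\phi$ agrees with a
  row of table $j$.
\end{proof}

\section{Discussion}

Branchwidth and treewidth agree up to a factor of about $3/2$, yet they behave
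differently under Turing kernelization. An optimal branch decomposition can be
assembled from decompositions of small minors, whereas computing an optimal tree
decomposition is WK[1]-hard.

The first question left open is the best ratio for treewidth. Our reduction
gives no constant relative gap, so a $(1+\varepsilon)$-approximate Turing kernel
remains possible. We also do not settle the single-query version of the question
in~\cite{LPRS}.

Second, our algorithm uses randomness only through Lemma~\ref{lem:generic}.
Can the methods of Koana and Kumabe~\cite{KK} remove it? Finally, the marking
step needs a linear representation. We do not know whether a similar reduction
exists for matroids given by a rank oracle.

\end{document}
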